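\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\operatorname}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CW}{\widetilde{\mathrm{CH}}{}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\clBH}{\mathrm{cl}_{\mathrm{BH}}}
\newcommand{\sign}{\op{sign}}

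\title{The real cycle class map in local coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hornbostel, Wendt, Xie and Zibrowius proved that the real cycle class map
commutes with pushforward along closed embeddings, and that for smooth cellular
varieties it is an isomorphism, both on $\I$-cohomology and on Chow--Witt
groups. We give a short proof of these results. The statement on pushforwards
is an equality between two morphisms of sheaves. Locally it says that half the
signature of $\langle 1,t\rangle$ is the characteristic function of $\{t>0\}$.
The cellular theorem for $\I$-cohomology then takes a single induction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a smooth complex variety paved by affine spaces, an induction over the cells
shows that the cycle class map is bijective \cite[Example~19.1.11]{Ful}. For a
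smooth real variety $X$ with a line bundle $\Lb$, the corresponding map is
Jacobson's \emph{real cycle class map} \cite{Jac}, in its twisted form
\[
  \cl_j\colon \HH^i(X,\I^j(\Lb))\longrightarrow \HH^i(X(\R),\Z(\Lb)).
\]
Hornbostel, Wendt, Xie and Zibrowius \cite{HWXZ} showed that it respects
pullbacks, products and pushforwards along closed embeddings. For cellular $X$
they proved that it is bijective when $j\geq i$, determined its image when
$j<i$, and deduced a topological description of the Chow--Witt groups. The
purpose of this note is to prove these statements by an argument close to the
complex one. Theorem~\ref{thm:push}, Theorem~\ref{thm:cell} and
Corollary~\ref{cor:cw} below are Theorem~4.7, Theorem~5.7 and Corollary~5.9 of
\cite{HWXZ}.

The original proof of the cellular theorem starts from Jacobson's theorem that
$\cl_j$ is bijective for $j>\dim X$. This rests on a theorem of Arason and
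Knebusch, on the cohomology of the real spectrum, and on the stabilization of
the sheaves $\I^j$. Two inductions then lower $j$ to $i$. The extensions by
Hennig \cite{Hen} and by Liu and Peng \cite{LP} also descend from large $j$. The
theorem on pushforwards is proved separately in \cite{HWXZ}. There, Thom classes
are compared by means of a Gersten complex on the real side (developed further
by Jin and Xie \cite{JX}), and the deformation to the normal bundle is compared
with a tubular neighbourhood. Closest to our treatment of cells is the work of
Liu and Liu \cite[Appendix~A]{LL}. They compare cellular complexes term by term,
but quote the compatibility with Thom classes and pushforwards from earlier work.

We use neither Jacobson's theorem nor the real spectrum, a real Gersten complex
or a deformation space. The point is that local cohomology along a smooth
subvariety is a sheaf in a single degree, on both sides. Compatibility with
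pushforwards can therefore be checked on stalks, where it follows from
\begin{equation}\label{eq:key}
  \tfrac12\sign\langle 1,t\rangle=\text{the characteristic function of }\{t>0\}.
\end{equation}
For $\I$-cohomology, the only inputs are the Gersten resolution, homotopy
invariance and the topological Thom isomorphism. None of these involves the
signature. For Chow--Witt groups we also use the two results that enter the
discussion of the cycle class map on these groups in \cite{HWXZ}; they are
recalled in Section~\ref{sec:chow}.

\begin{remark}
The ingredients have precedents. Constructing the class of a smooth subvariety
locally from its equations is classical in \'etale cohomology \cite{Cycle}. The
sheaf-theoretic form of d\'evissage appears in \cite{Lev}. The behaviour of
signatures under residues is described in \cite[\S\,3]{Jac}, and the form
$\langle 1,t\rangle$ is used in \cite{HWXZ} to treat $\A^n\setminus\{0\}$. What
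is added here is the reduction of the whole comparison to \eqref{eq:key}.
\end{remark}

\emph{Structure of the paper:} Section~\ref{sec:prelim} collects the inputs and
writes both pushforwards in local coordinates. The cycle class maps are recalled
in Section~\ref{sec:cycle}. Section~\ref{sec:compat} proves the compatibilities,
and Section~\ref{sec:cell} treats cellular varieties.

\section{Preliminaries and notation}\label{sec:prelim}

Varieties are separated and of finite type over $\R$. Throughout, $X$ is a smooth
variety, $\Lb$ is a line bundle on $X$, and $\rho\colon X(\R)\to X$ is the
continuous map from the analytic to the Zariski topology. As in \cite{HWXZ},
pullbacks and products are those of sheaf cohomology. We write
$\iota\colon Z\hookrightarrow X$ for the inclusion of a smooth closed subvariety
of pure codimension $c$, and also for the induced map on real points. We put
$\Lb'=\Lb|_Z\otimes\det\mathcal N$, where $\mathcal N$ is the normal bundle.

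\subsection{Recollections on \texorpdfstring{$\I$}{I}-cohomology}

Let $\W(\Lb)$ be the Zariski sheaf of Witt groups of $\Lb$-valued symmetric
forms, and let $\I\subset\W=\W(\mathcal O)$ be the ideal of forms of even rank.
Put $\I^j(\Lb)=\I^j\cdot\W(\Lb)$, where $\I^j=\W$ for $j\leq0$. The sheaf
$\I^j(\Lb)$ has a flasque resolution, the \emph{Gersten complex}, whose global
sections in degree $p$ are
\begin{equation}\label{eq:gersten}
  \bigoplus_{x\in X^{(p)}}\mathrm I^{j-p}\bigl(\kappa(x),\,
  \Lb_x\otimes\det(\mathfrak m_x/\mathfrak m_x^2)^\vee\bigr).
\end{equation}
The component of the differential from $x$ to a regular codimension one point of
$\overline{\{x\}}$ is the second residue map. See \cite{BGPW}, \cite{Gil} and
\cite[\S\S\,7, 9]{Fas}, and see \cite{KMS} for the identification of $\I^j$ with
its unramified variant. The summands with $x\in Z$ form the shifted Gersten
complex of $Z$. This is \emph{d\'evissage} \cite[Remarque~9.3.5]{Fas}:
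\begin{equation}\label{eq:devissage}
  \I^{j-c}(\Lb')\cong \RR\iota^!\,\I^j(\Lb)[c].
\end{equation}
It induces isomorphisms
$\iota_*\colon\HH^{i-c}(Z,\I^{j-c}(\Lb'))\to\HH^i_Z(X,\I^j(\Lb))$, and the usual
pushforward is obtained by forgetting the support. Finally, \emph{homotopy
invariance} \cite[Th\'eor\`eme~11.2.9]{Fas} says that $\HH^i(\A^d,\I^j)$ is
$\mathrm I^j(\R)$ for $i=0$ and vanishes for $i>0$.

\subsection{Recollections on singular cohomology}

The local system $\Z(\Lb)$ on $X(\R)$ has local generators $[\ell]$, for $\ell$
a nowhere vanishing section of $\Lb(\R)$, subject to
$[u\ell]=\op{sgn}(u)[\ell]$. The sheaf-theoretic \emph{Thom isomorphism}
\cite[VIII.2]{Ive} reads
\begin{equation}\label{eq:thom}
  \Z(\Lb')\cong \RR\iota^!\,\Z(\Lb)[c],
\end{equation}
and there is an analogue with coefficients $\Z/2$. It induces isomorphisms
$\iota_*\colon\HH^{i-c}(Z(\R),\Z(\Lb'))\to\HH^i_{Z(\R)}(X(\R),\Z(\Lb))$, given in
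a tubular neighbourhood by multiplication with the Thom class. Forgetting the
support yields the Gysin map, which for oriented manifolds is Poincar\'e dual to
the pushforward in Borel--Moore homology \cite[IX.7]{Ive}.

\subsection{Pushforwards in local coordinates}\label{sec:local}

After shrinking $X$ around a point of $Z$, we may assume that $\Lb$ is trivial
and that $Z$ is defined by functions $t_1,\dots,t_c$ whose differentials are
everywhere independent. These trivialize $\det\mathcal N$. Consider the locally
closed subsets
\[
  S_k=\{t_1=\dots=t_k=0,\ t_{k+1}\cdots t_c\neq0\},\qquad 0\leq k\leq c.
\]
Thus $S_0$ is open, $S_c=Z$, and $S_k$ is closed in the locally closed set
$S_{k-1}\cup S_k$. For any sheaf $\mathcal F$ on $X$, composing the boundary maps
of the localization sequences gives
\[
  \delta\colon\ \HH^0(S_0,\mathcal F)\to\HH^1_{S_1}(X,\mathcal F)\to\dots\to
  \HH^c_{Z}(X,\mathcal F).
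\]
The sets $S_k(\R)$ define $\delta$ for sheaves on $X(\R)$ in the same way. Let
$\chi_k$ be the characteristic function of $\{t_k>0\}$ on $S_0(\R)$.

\begin{lemma}\label{lem:local}
For $a\in\HH^0(X,\I^{j-c})$ and $m\in\HH^0(X(\R),\Z)$, we have
\[
  \iota_*(a|_Z)=\delta\bigl(\langle1,t_1\rangle\cdots\langle1,t_c\rangle\,a\bigr)
  \qquad\text{and}\qquad
  \iota_*(m|_{Z(\R)})=\delta(\chi_1\cdots\chi_c\,m).
\]
\end{lemma}

Conventions for shifts, determinants and orientations affect
\eqref{eq:devissage} and \eqref{eq:thom} by universal signs. We fix these so that
no sign appears in the lemma. The statements of Section~\ref{sec:cell} do not
depend on this choice.

\begin{proof}
In the Gersten complex, the $k$-th boundary map is the second residue
$\partial^{t_k}$ at the generic points of $S_k$. If $b$ is unramified at such a
point, then $\partial^{t_k}(\langle1,t_k\rangle b)=\bar b$. So the $k$-th step
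removes the factor $\langle1,t_k\rangle$ and restricts the remaining factors to
$S_k$. This proves the first formula.

The second formula compares two sections of the local system $\RR^c\iota^!\Z$. We
may therefore assume that $m=1$ and that $t_1,\dots,t_c$ are the last coordinates
on $X(\R)=\R^d\times\R^c$. The K\"unneth formula reduces us to $d=0$ and $c=1$.
Then $\delta$ is the quotient map
$\Z^2=\HH^0(\R\setminus\{0\},\Z)\to\HH^1_{\{0\}}(\R,\Z)=\Z^2/\Z(1,1)$, and it
sends $\chi_1$ to the generator that defines the orientation.
\end{proof}

\section{Cycle class maps}\label{sec:cycle}

\subsection{The map on \texorpdfstring{$\I$}{I}-cohomology}

The signatures of an $\Lb$-valued form at the real points make up a section of
$\Z(\Lb)$. We obtain morphisms $\sign\colon\W(\Lb)\to\rho_*\Z(\Lb)$, which are
multiplicative and congruent to the rank modulo $2$. Hence there are morphisms
\[
  s_j=2^{-j}\sign\colon\ \I^j(\Lb)\to\rho_*\Z(\Lb)\qquad(j\in\Z).
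\]

\begin{definition}
The \textbf{real cycle class map} $\cl_j$ is the map induced on cohomology, with
or without supports, by the composite
\begin{equation}\label{eq:cl}
  \I^j(\Lb)\xrightarrow{\ s_j\ }\rho_*\Z(\Lb)\longrightarrow\RR\rho_*\Z(\Lb).
\end{equation}
\end{definition}

This is the map of \cite{Jac} and \cite{HWXZ}, where $s_j$ is written as a
composite through $\op{colim}_j\I^j(\Lb)$.

\subsection{The maps on Chow groups}\label{sec:chow}

Let $G=\op{Gal}(\C/\R)$ and $\Ch^n=\CH^n/2$. There are the Borel--Haefliger map
and the equivariant cycle class map \cite[\S\,1.6]{BW},
\[
  \clBH\colon\Ch^n(X)\to\HH^n(X(\R),\Z/2),\qquad
  \cl_G\colon\CH^n(X)\to\HH^{2n}_G(X(\C),\Z(n)).
\]
Both commute with restriction to open subsets, and both send a smooth closed
subvariety to the image of $1$ under its Gysin map.

We have $\HH^*_G(X(\R),\Z/2)=\HH^*(X(\R),\Z/2)[\omega]$ with $\deg\omega=1$. Given
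$\alpha\in\HH^{2n}_G(X(\C),\Z(n))$, write the reduction modulo $2$ of its
restriction to $X(\R)$ as $\sum_p\alpha_p\,\omega^{2n-p}$. Put
\[
  \HH^{2n}_G(X(\C),\Z(n))_0=\{\alpha\mid
  \alpha_{n+r}=\op{Sq}^r\alpha_n\text{ for all }r\in2\Z\},
\]
where $\op{Sq}^r=0$ for $r<0$. By a theorem of Kahn and Krasnov
\cite[Theorem~1.18]{BW}, every $y\in\CH^n(X)$ satisfies
\begin{equation}\label{eq:krasnov}
  \cl_G(y)\in\HH^{2n}_G(X(\C),\Z(n))_0\qquad\text{and}\qquad\cl_G(y)_n=\clBH(y).
\end{equation}

Taking ranks in \eqref{eq:gersten} gives a map $\HH^n(X,\I^n(\Lb))\to\Ch^n(X)$.
The Chow--Witt group comes with a natural map
\begin{equation}\label{eq:fibre}
  \CW^n(X,\Lb)\longrightarrow\HH^n(X,\I^n(\Lb))\times_{\Ch^n(X)}\CH^n(X),
\end{equation}
which is bijective if $\CH^n(X)$ has no $2$-torsion \cite[Proposition~2.11]{HW}.

\section{Compatibilities}\label{sec:compat}

\subsection{Compatibility with pullbacks, products and boundary maps}

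\begin{proposition}\label{prop:formal}
The real cycle class maps commute with pullbacks, cup products, the boundary maps
of localization sequences, and Bockstein homomorphisms.
\end{proposition}

\begin{proof}
The map $\cl_j$ is pullback along $\rho$, followed by the change of coefficients
$\rho^{-1}\I^j(\Lb)\to\Z(\Lb)$ adjoint to $s_j$. The first step commutes with all
four operations by naturality of sheaf cohomology. For the second, note that
signatures are compatible with pullback of forms, that
$s_j(a)s_k(b)=s_{j+k}(ab)$, and that $s_j=2s_{j+1}$ on $\I^{j+1}(\Lb)$. The last
identity matches the inclusion $\I^{j+1}(\Lb)\subset\I^j(\Lb)$ with
multiplication by $2$ on $\Z(\Lb)$, and these two maps define the Bocksteins.
\end{proof}

\subsection{Compatibility with pushforwards}

\begin{theorem}\label{thm:push}
For all integers $i$ and $j$, the following square commutes:
\[
\xymatrix@C=4em{
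  \HH^{i-c}(Z,\I^{j-c}(\Lb'))\ar[r]^-{\cl_{j-c}}\ar[d]_{\iota_*}^{\cong}
  &\HH^{i-c}(Z(\R),\Z(\Lb'))\ar[d]^{\iota_*}_{\cong}\\
  \HH^i_Z(X,\I^j(\Lb))\ar[r]^-{\cl_j}
  &\HH^i_{Z(\R)}(X(\R),\Z(\Lb)).
}
\]
Hence so does the square obtained by forgetting the supports.
\end{theorem}

\begin{proof}
Since $Z(\R)=\rho^{-1}(Z)$, we have $\iota^!\rho_*=\rho_*\iota^!$. These functors
preserve injectives, so $\RR\iota^!\RR\rho_*=\RR\rho_*\RR\iota^!$. Apply
$\RR\iota^![c]$ to \eqref{eq:cl}. By \eqref{eq:devissage} and \eqref{eq:thom}, the
result is a morphism
\[
  \varphi\colon\I^{j-c}(\Lb')\longrightarrow\RR\rho_*\Z(\Lb')
\]
in the derived category of sheaves on $Z$, and it induces
$\iota_*^{-1}\circ\cl_j\circ\iota_*$ on cohomology. Its source is a sheaf and its
target has no cohomology in negative degrees. So $\varphi$ factors through a
unique morphism of sheaves $\varphi^0\colon\I^{j-c}(\Lb')\to\rho_*\Z(\Lb')$. It
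remains to show that $\varphi^0=s_{j-c}$, and this can be checked on stalks.

Choose coordinates as in Section~\ref{sec:local} near a point $z\in Z$. Forms over
$\mathcal O_{Z,z}$ are diagonalizable and units lift to $\mathcal O_{X,z}$. After
shrinking $X$, any given germ of $\I^{j-c}$ on $Z$ is thus of the form $a|_Z$ with
$a\in\HH^0(X,\I^{j-c})$. The cycle class map commutes with $\delta$ by
Proposition~\ref{prop:formal}. Hence Lemma~\ref{lem:local} and \eqref{eq:key} give
\begin{align*}
  \iota_*\varphi^0(a|_Z)
  &=\cl_j\,\delta\bigl(\langle1,t_1\rangle\cdots\langle1,t_c\rangle\,a\bigr)\\
  &=\delta\bigl(\chi_1\cdots\chi_c\,s_{j-c}(a)\bigr)
   =\iota_*s_{j-c}(a|_Z).
\end{align*}
As $\iota_*$ is bijective, $\varphi^0(a|_Z)=s_{j-c}(a|_Z)$.
\end{proof}

\subsection{Compatibility with the Borel--Haefliger map}

\begin{corollary}\label{cor:bh}
If $\alpha\in\HH^n(X,\I^n(\Lb))$ has image $\bar\alpha\in\Ch^n(X)$, then
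$\cl_n(\alpha)$ reduces to $\clBH(\bar\alpha)$ modulo $2$.
\end{corollary}

\begin{proof}
Represent $\alpha$ by a Gersten cocycle. Let $Z$ be the closure of its support and
$S$ the singular locus of $Z$. Stratifying $S$ by smooth varieties of codimension
$>n$ in $X$ and applying the Thom isomorphism, we find
$\HH^n_{S(\R)}(X(\R),\Z/2)=0$. So we may remove $S$ and assume that $Z$ is smooth.
Then $\alpha=\iota_*w$ with $w\in\HH^0(Z,\W(\Lb'))$, and
$\cl_n(\alpha)=\iota_*\sign(w)$ by Theorem~\ref{thm:push}. Modulo $2$, this is
$\iota_*\op{rk}(w)=\clBH(\bar\alpha)$.
\end{proof}

By Corollary~\ref{cor:bh} and \eqref{eq:krasnov}, we can compose
\eqref{eq:fibre} with $\cl_n\times\cl_G$ to get
\begin{equation}\label{eq:cw}
  \CW^n(X,\Lb)\longrightarrow
  \HH^n(X(\R),\Z(\Lb))\times_{\HH^n(X(\R),\Z/2)}\HH^{2n}_G(X(\C),\Z(n))_0.
\end{equation}
This is the cycle class map on Chow--Witt groups of \cite{HWXZ}. There the last
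factor is restricted to those $\alpha$ for which $\alpha_n$ is killed by the
Bockstein of $\Z(\Lb)$, which does not change the fibre product.

\section{Cellular varieties}\label{sec:cell}

\begin{definition}
The variety $X$ is \textbf{cellular} if there are open subsets
$\emptyset=U_0\subset U_1\subset\dots\subset U_N=X$ such that each
$E_k=U_k\setminus U_{k-1}$ is isomorphic to an affine space $\A^{d_k}$. We write
$c_k$ for the codimension of $E_k$.
\end{definition}

\begin{theorem}\label{thm:cell}
Let $X$ be a smooth cellular variety over $\R$, let $\Lb$ be a line bundle on $X$,
and consider $\cl_j\colon\HH^i(X,\I^j(\Lb))\to\HH^i(X(\R),\Z(\Lb))$.
\begin{enumerate}
\item[(a)] If $j\geq i$, then $\cl_j$ is bijective. In particular,
$\bigoplus_i\HH^i(X,\I^i)\to\bigoplus_i\HH^i(X(\R),\Z)$ is an isomorphism of
graded rings, and likewise if twists are included.
\item[(b)] If $j<i$, then $\cl_j$ has image $2^{i-j}\HH^i(X(\R),\Z(\Lb))$. It is
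injective for $j=i-1$, and $\HH^i(X,\I^j(\Lb))\cong2\HH^i(X(\R),\Z(\Lb))$ for all
$j<i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $j$, and let $K$ be a cone of \eqref{eq:cl}. Line bundles on $E_k$ are trivial.
By Theorem~\ref{thm:push} and homotopy invariance, the source and target of
\[
  \cl_j\colon\HH^*_{E_k}(U_k,\I^j(\Lb))\to\HH^*_{E_k(\R)}(U_k(\R),\Z(\Lb))
\]
are concentrated in degree $c_k$, where the map is
$2^{c_k-j}\sign\colon\mathrm I^{j-c_k}(\R)\to\Z$. This map is always injective, and
it is bijective if $c_k\leq j$. Hence $\HH^i_{E_k}(U_k,K)=0$ for $i\leq j$. Induction
on $k$ with the exact sequences
\[
  \HH^i_{E_k}(U_k,K)\to\HH^i(U_k,K)\to\HH^i(U_{k-1},K)
\]
gives $\HH^i(X,K)=0$ for $i\leq j$. So $\cl_j$ is bijective in degrees $i\leq j$ and
injective in degree $j+1$. Together with Proposition~\ref{prop:formal}, this
proves~(a).

Now let $j<i$. By \eqref{eq:gersten}, the Gersten complexes of $\I^i(\Lb)$ and
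$\I^j(\Lb)$ coincide in degrees $\geq i$. Thus
$\HH^i(X,\I^i(\Lb))\to\HH^i(X,\I^j(\Lb))$ is surjective. Its composite with $\cl_j$ is
$2^{i-j}\cl_i$, so (a) determines the image of $\cl_j$ (compare \cite[\S\,4]{Hen}).
Similarly, the complexes of $\I^{i-1}(\Lb)$ and $\I^j(\Lb)$ coincide in degrees
$\geq i-1$. They therefore have the same $\HH^i$, and $\cl_{i-1}$ identifies this group
with $2\HH^i(X(\R),\Z(\Lb))$.
\end{proof}

To pass to Chow--Witt groups we need the corresponding statement for Chow groups.

\begin{proposition}\label{prop:chow}
For smooth cellular $X$, the group $\CH^n(X)$ is free, and the maps
$\clBH\colon\Ch^n(X)\to\HH^n(X(\R),\Z/2)$ and
$\cl_G\colon\CH^n(X)\to\HH^{2n}_G(X(\C),\Z(n))_0$ are bijective.
\end{proposition}

\begin{proof}
The classes $y_k=[\overline{E_k}]$ generate $\CH^*(X)$, by localization. We claim that
the $\clBH(y_k)$ form a basis of $\HH^*(X(\R),\Z/2)$, and that the $\cl_G(y_k)$ form a
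basis of $\HH^*_G(X(\C),\Z(*))$ over $\HH^*(G,\Z(*))$. Suppose that this holds for
$U_{k-1}$. The basis elements extend to $U_k$, so restriction from $U_k$ to $U_{k-1}$
is surjective in all degrees. Its kernel is then the cohomology with support in the
cell. By the Thom isomorphism (in its equivariant form in the second case) and the
contractibility of the cell, this is free of rank one on the class of $E_k$. The claim
follows. It shows that the $y_k$ are a basis of $\CH^*(X)$, that $\clBH$ is bijective
and that $\cl_G$ is injective.

Let $\alpha\in\HH^{2n}_G(X(\C),\Z(n))_0$, and write $\alpha=\sum_k\lambda_k\cl_G(y_k)$
with $\lambda_k\in\HH^{2n-2c_k}(G,\Z(n-c_k))$. For $m\neq0$, the group
$\HH^{2m}(G,\Z(m))$ vanishes unless $m$ is positive and even. In that case it has a
single nonzero element, with reduction $\omega^{2m}$. So $\lambda_k\neq0$ forces
$c_k\leq n$ and $c_k\equiv n\bmod 2$. Suppose that the least $c_k$ with
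$\lambda_k\neq0$ is some $p<n$. By \eqref{eq:krasnov}, the terms with $c_k>p$ do not
contribute to $\alpha_p$, and
\[
  \alpha_p=\sum_{c_k=p,\ \lambda_k\neq0}\clBH(y_k)\neq0.
\]
This contradicts $\alpha_p=\op{Sq}^{p-n}\alpha_n=0$. Hence only terms with $c_k=n$
occur. Their coefficients are integers, so $\alpha$ lies in the image of $\cl_G$.
\end{proof}

\begin{corollary}\label{cor:cw}
For a smooth cellular variety $X$ over $\R$, the cycle class map \eqref{eq:cw} on
Chow--Witt groups is bijective for all $n$ and $\Lb$.
\end{corollary}

\begin{proof}
As $\CH^n(X)$ is free, \eqref{eq:fibre} is bijective. By Theorem~\ref{thm:cell} and
Proposition~\ref{prop:chow}, the maps $\cl_n$, $\clBH$ and $\cl_G$ identify its target
with that of \eqref{eq:cw}.
\end{proof}

\begin{remark}
The only properties of $\R$ that we used are $\mathrm W(\R)=\Z$, the Thom isomorphisms
with their local description, homotopy invariance and \eqref{eq:krasnov}. These hold
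over every real closed field for semi-algebraic cohomology \cite{Del},
\cite[\S\,1]{BW}. The same proofs therefore apply in that setting.
\end{remark}

\begin{thebibliography}{HWXZ21}

\bibitem[BGPW02]{BGPW}
P.\ Balmer, S.\ Gille, I.\ Panin and C.\ Walter.
The Gersten conjecture for Witt groups in the equicharacteristic case.
Doc.\ Math.\ 7 (2002), 203--217.

\bibitem[BW20]{BW}
O.\ Benoist and O.\ Wittenberg.
On the integral Hodge conjecture for real varieties, I.
Invent.\ Math.\ 222 (2020), 1--77.

\bibitem[Del91]{Del}
H.\ Delfs.
Homology of locally semialgebraic spaces.
Lecture Notes in Mathematics 1484. Springer, 1991.

\bibitem[Fas08]{Fas}
J.\ Fasel.
Groupes de Chow--Witt.
M\'em.\ Soc.\ Math.\ Fr.\ (N.S.) 113, 2008.

\bibitem[Ful98]{Ful}
W.\ Fulton.
Intersection theory. Second edition. Springer, 1998.

\bibitem[Gil07]{Gil}
S.\ Gille.
A graded Gersten--Witt complex for schemes with a dualizing complex and the Chow group.
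J.\ Pure Appl.\ Algebra 208 (2007), 391--419.

\bibitem[GD77]{Cycle}
A.\ Grothendieck and P.\ Deligne.
La classe de cohomologie associ\'ee \`a un cycle.
In SGA~$4\frac12$, Lecture Notes in Mathematics 569. Springer, 1977.

\bibitem[Hen25]{Hen}
J.\ Hennig.
The real cycle class isomorphism for linear schemes.
Preprint, arXiv:2511.02549.

\bibitem[HW19]{HW}
J.\ Hornbostel and M.\ Wendt.
Chow--Witt rings of classifying spaces for symplectic and special linear groups.
J.\ Topol.\ 12 (2019), no.~3.

\bibitem[HWXZ21]{HWXZ}
J.\ Hornbostel, M.\ Wendt, H.\ Xie and M.\ Zibrowius.
The real cycle class map.
Ann.\ K-Theory 6 (2021), 239--317; arXiv:1911.04150.

\bibitem[Ive86]{Ive}
B.\ Iversen.
Cohomology of sheaves. Springer, 1986.

\bibitem[Jac17]{Jac}
J.\ A.\ Jacobson.
Real cohomology and the powers of the fundamental ideal in the Witt ring.
Ann.\ K-Theory 2 (2017), 357--385.

\bibitem[JX20]{JX}
F.\ Jin and H.\ Xie.
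A Gersten complex on real schemes.
arXiv:2007.04625.

\bibitem[KM07]{KMS}
M.\ Kerz and S.\ M\"uller-Stach.
The Milnor--Chow homomorphism revisited.
K-Theory 38 (2007), 49--58.

\bibitem[Lev20]{Lev}
M.\ Levine.
Aspects of enumerative geometry with quadratic forms.
Doc.\ Math.\ 25 (2020); arXiv:1703.03049.

\bibitem[LL26]{LL}
H.\ Liu and T.\ Liu.
Algebraic vector bundles on cluster varieties.
Preprint, arXiv:2610.12748.

\bibitem[LP26]{LP}
H.\ Liu and K.\ Peng.
Cellular $\A^1$-homology of wonderful models of subspace arrangements.
Preprint, arXiv:2607.29097.

\end{thebibliography}
\end{document}
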